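\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lifting}{Lifting Theorem}
\newtheorem*{criterion}{Criterion}
\numberwithin{equation}{section}

\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bc}{\mathbb C}
\newcommand{\bh}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\fN}{\mathfrak N}
\newcommand{\vth}{\vartheta}
\DeclareMathOperator{\Lift}{Lift}

\begin{document}

\title{Four squares and commutator coverings of Siegel threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko and Hulek proved that the maximal abelian modular covering of the
moduli space of $(1,t)$-polarized abelian surfaces has geometric genus $0$
exactly for $t=1,2,4,5$, and geometric genus $1$ for $t=3,7$. We give a short
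proof. The existence of the required cusp forms of weight $3$ is reduced by the
arithmetic lifting to Jacobi's four-square theorem. The upper bounds follow, for
all $t\le 7$ and all characters at once, from the Taylor expansion of one Laurent
polynomial. No dimension formula or structure theorem for Jacobi forms is used,
and the commutator subgroup does not have to be determined.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about cusp forms of weight $3$ with a character for the paramodular
group $\Gamma_t$. The quotient $\cA_t=\Gamma_t\backslash\bh_2$ parametrizes
abelian surfaces with a polarization of type $(1,t)$. The commutator subgroup
$\Gamma_t'$ gives a finite abelian covering
\[
\cA_t^{com}=\Gamma_t'\backslash\bh_2\longrightarrow\cA_t ,
\]
and the cusp forms in question span the space of canonical differential forms on
a smooth projective model $\widetilde\cA_t^{com}$ of $\cA_t^{com}$.

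Gritsenko \cite{G1} showed that $\cA_t$ itself has positive geometric genus
outside a list of twenty values of $t$. For the covering, Gritsenko and Hulek
\cite{GH} found the complete answer.

\begin{theorem}[Gritsenko--Hulek]\label{main}
Let $t$ be a positive integer.
\begin{enumerate}
\item $p_g(\widetilde\cA_t^{com})=0$ if and only if $t\in\{1,2,4,5\}$.
\item $p_g(\widetilde\cA_3^{com})=p_g(\widetilde\cA_7^{com})=1$.
\end{enumerate}
\end{theorem}

In \cite{GH} the lower bounds come from the theorem of \cite{G1} and from a list
of Jacobi forms for the sixteen remaining polarizations. The upper bounds need
the group $\Gamma_t/\Gamma_t'$, the structure of the ring of weak Jacobi forms,
the dimension formula for Jacobi cusp forms, and a discussion of the individual
polarizations and characters. The proof below needs none of these. It shares
three general tools with \cite{GH}: the lifting of Gritsenko and Nikulin,
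Freitag's criterion, and a set of generators of $\Gamma_t$. Everything else that
we quote is classical.

In section 1 we construct the cusp forms. A representation of $t$ as a sum of
four squares gives a Jacobi cusp form of weight $3$, which is non-zero unless the
representation is degenerate. A crude count shows that for $4\nmid t$ a suitable
representation exists as soon as $t+1>3\lfloor\sqrt t\rfloor$. This inequality
fails precisely for $t=1,2,4,5$. The multiples of $4$ reduce to this case and to
$t=8,16,20$. The Jacobi forms themselves are not new. Those of
Lemma~\ref{theta} are the series I and II-a of \cite[\S1]{GH}, written here as
quasi-pullbacks of a theta product (compare \cite{CG2}, \cite{GW}), and the two
forms of Lemma~\ref{two} also occur in \cite{GH}. What we add is that they
suffice for all $t$.

In section 2 we collect the little that we need about characters of $\Gamma_t$.
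It amounts to a few congruences for the exponents in a Fourier expansion.

In section 3 we prove the upper bounds. As in \cite[\S3]{GH}, we use the
involution $V_t$ to compare the index and the $q$-order of the first
Fourier--Jacobi coefficient, and we play the cusp condition off against the
absence of elliptic modular forms of weight $2$. The passage to Taylor
coefficients goes back to \cite[\S3]{EZ} and is the basis of Aoki's method
\cite{A}, \cite{IPY}; see \cite{LW} for recent bounds on the $q$-order. The
simplification comes from working with the given form and its fractional
exponents. In \cite{GH} the estimate is applied to a product of several forms
with trivial character, which weakens it and leaves cases to be removed one at a
time. Our argument also covers the two coverings of $\cA_6$ which are treated in
\cite[Theorem 3.1]{GH}.

\section{Cusp forms of weight 3 and sums of four squares}

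The paramodular group is
\[
\Gamma_t=\left\{\begin{pmatrix}
*&t*&*&*\\ *&*&*&t^{-1}*\\ *&t*&*&*\\ t*&t*&t*&*
\end{pmatrix}\in Sp_4(\bq)\ :\ \text{all }*\in\bz\right\}.
\]
We write $\fN_k(\Gamma_t,\chi)$ for its space of cusp forms of weight $k$ with
character $\chi$. For
$Z=\left(\begin{smallmatrix}\tau&z\\ z&\omega\end{smallmatrix}\right)\in\bh_2$
we put
\[
q=e(\tau),\qquad r=e(z),\qquad p=e(t\omega),\qquad\text{where }e(x)=e^{2\pi ix}.
\]

Let $m\in\frac12\bn$. A holomorphic function $\phi$ on $\bh_1\times\bc$ has
\emph{weight $k$, index $m$ and multiplier $v$} if
\begin{align}
\phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)
&=v(\gamma)(c\tau+d)^k\,e\Bigl(\frac{mcz^2}{c\tau+d}\Bigr)\phi(\tau,z),
\label{mod}\\
\phi(\tau,z+\lambda\tau+\mu)
&=(-1)^{2m(\lambda+\mu)}\,e\bigl(-m(\lambda^2\tau+2\lambda z)\bigr)\phi(\tau,z)
\label{ell}
\end{align}
for all
$\gamma=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\in SL_2(\bz)$
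and $\lambda,\mu\in\bz$. It is a \emph{Jacobi cusp form} if moreover
$\phi=\sum f(n,l)q^nr^l$ with $f(n,l)=0$ unless $4nm>l^2$. These functions form
the space $J^c_{k,m}(v)$. Let $v_\eta$ be the multiplier of the Dedekind function
$\eta$. The theta series
\[
\vth(\tau,z)=\sum_{\ell\in\frac12+\bz}(-1)^{\ell-\frac12}q^{\ell^2/2}r^{\ell}
=q^{1/8}\bigl(r^{1/2}-r^{-1/2}+O(q)\bigr)
\]
has weight $\frac12$, index $\frac12$ and multiplier $v_\eta^3$. Its zeros are
the points $z\in\bz\tau+\bz$, and they are simple.

\begin{lifting}[{\cite[Theorem 1.12]{GN}, \cite[Theorem 2.2]{CG1}}]
Let $k,t\in\bn$, let $Q$ divide $12$ and $2t$, and let
$\phi\in J^c_{k,\,t/Q}(v_\eta^{24/Q})$. Then there is a cusp form of weight $k$
with a character for $\Gamma_t$ of the shape
\[
\Lift(\phi)=\phi(\tau,z)\,p^{1/Q}+\text{higher powers of }p .
\]
\end{lifting}

We call $t$ \emph{good} if $J^c_{3,\,t/2}(v_\eta^{12})\ne0$, or if $4\mid t$ and
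$J^c_{3,\,t/4}(v_\eta^{6})\ne0$. For good $t$ the lifting, with $Q=2$ or $4$,
gives a non-zero cusp form of weight $3$. The substitution $z\mapsto 2z$
multiplies the index by $4$, so $4t$ is good whenever $t$ is.

\begin{lemma}\label{theta}
Let $t=u_1^2+u_2^2+u_3^2+u_4^2$ with integers $u_1\ge u_2\ge u_3\ge u_4\ge0$,
where $u_3>0$ and $u_1>u_4$. Then $J^c_{3,\,t/2}(v_\eta^{12})\neq0$.
\end{lemma}

\begin{proof}
The vector $w=(-u_4,0,0,u_1)$ is orthogonal to $u=(u_1,u_2,u_3,u_4)$. Put
\[
\Theta(\tau,z,y)=\prod_{j=1}^4\vth(\tau,u_jz+w_jy),\qquad
\phi(\tau,z)=\frac1{2\pi i}\,\frac{\partial\Theta}{\partial y}(\tau,z,0).
\]
Since $u\cdot w=0$ and $\sum u_j\equiv t \pmod 2$, the function $\Theta$
satisfies \eqref{ell} with $m=t/2$ for each $y$, and
\[
\Theta\Bigl(\gamma\tau,\frac z{c\tau+d},\frac y{c\tau+d}\Bigr)
=v_\eta^{12}(\gamma)(c\tau+d)^2\,
e\Bigl(\frac{c\,(tz^2+|w|^2y^2)}{2(c\tau+d)}\Bigr)\Theta(\tau,z,y).
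\]
Differentiating at $y=0$, we see that $\phi$ has weight $3$, index $t/2$ and
multiplier $v_\eta^{12}$. Its Fourier expansion is
\[
\phi=\sum_{\ell\in(\frac12+\bz)^4}(-1)^{\ell_1+\dots+\ell_4}\,(\ell\cdot w)\,
q^{|\ell|^2/2}\,r^{\ell\cdot u}.
\]
If $\ell\cdot w\ne0$, then $\ell$ is not proportional to $u$, so
$(\ell\cdot u)^2<t|\ell|^2$. This is the cusp condition.

Finally consider the coefficient of $q^{1/2}r^{(u_1+\dots+u_4)/2}$. The vector
$\ell=(\frac12,\frac12,\frac12,\frac12)$ contributes $(u_1-u_4)/2>0$. If $u_4=0$,
then $(\frac12,\frac12,\frac12,-\frac12)$ contributes the same amount. There are
no other contributions, because $u_3>0$. Hence $\phi\ne0$.
\end{proof}

\begin{lemma}\label{squares}
If $4\nmid t$ and $t\ne1,2,5$, then $t$ has a representation as in
Lemma~\ref{theta}.
\end{lemma}

\begin{proof}
By Jacobi's theorem \cite[Theorem 386]{HW}, the number of $u\in\bz^4$ with
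$|u|^2=t$ is $8\sum_{d\mid t}d\ge8(t+1)$. Put $h=\lfloor\sqrt t\rfloor$. The
equation $x^2+y^2=t$ has at most $h$ solutions with $x>0$, $y\ge0$, hence at most
$4h$ in all. So at most $\binom42\cdot4h=24h$ of the vectors $u$ have two or more
zero coordinates. Now $t+1>3h$: this is clear for $t=3,6,7$, and for $t\ge9$ we
have $t\ge h^2\ge3h$. Thus some $u$ has at least three non-zero coordinates. The
four numbers $|u_j|$ are not all equal, since $4\nmid t$. It remains to arrange
them in decreasing order.
\end{proof}

\begin{lemma}\label{two}
$J^c_{3,m}(v_\eta^6)\ne0$ for $m=2$ and $m=4$.
\end{lemma}

\begin{proof}
The second derivative of the Weierstrass function transforms with weight $4$ and
index $0$, has poles of order $4$ on $\bz\tau+\bz$, and satisfies
$(2\pi i)^{-4}\wp''=r(1+4r+r^2)(1-r)^{-4}+O(q)$. Hence
\begin{align*}
(2\pi i)^{-4}\eta^{-6}\vth^4\wp''&=q^{1/4}\bigl(r+4+r^{-1}+O(q)\bigr),\\
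\eta^6\,\vth(\tau,3z)/\vth(\tau,z)&=q^{1/4}\bigl(r+1+r^{-1}+O(q)\bigr)
\end{align*}
are holomorphic of weight $3$ with multiplier $v_\eta^6$, and have index $m=2$
and $m=4$ respectively. By \eqref{ell} we can shift $l$ by multiples of $2m$
without changing $4nm-l^2$ or the Fourier coefficient. So it is enough to check
the cusp condition for $|l|\le m$. If $n=\frac14$, then $l^2\le1<4nm$. Otherwise
$n\ge\frac54$ and $l^2\le m^2<5m\le4nm$.
\end{proof}

\begin{theorem}\label{exist}
If $t\ne1,2,4,5$, then $\fN_3(\Gamma_t,\chi)\ne0$ for some character $\chi$.
\end{theorem}

\begin{proof}
We can write $t=4^jt_0$, where either $t_0$ is as in Lemma~\ref{squares} or
$t_0\in\{8,16,20\}$. In the first case, and for $20=3^2+3^2+1^2+1^2$, the number
$t_0$ is good by Lemma~\ref{theta}. The numbers $8$ and $16$ are good by
Lemma~\ref{two}. Hence $t$ is good.
\end{proof}

The link with geometry is the following standard fact.

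\begin{criterion}[{Freitag \cite[Kap.~III, \S2]{F}}]
Let $\Gamma\subset Sp_4(\bq)$ be commensurable with $Sp_4(\bz)$. Then
$F\mapsto F\,d\tau\wedge dz\wedge d\omega$ identifies the space $\fN_3(\Gamma)$
of cusp forms of weight $3$ with the space of holomorphic $3$-forms on a smooth
projective model of $\Gamma\backslash\bh_2$.
\end{criterion}

\section{Characters and Fourier exponents}

The involution $V_t:(\tau,z,\omega)\mapsto(t\omega,z,\tau/t)$ comes from an
element of $Sp_4(\mathbb R)$ which normalizes $\Gamma_t$. So if $F$ is a cusp
form with a character for $\Gamma_t$, then so is $F\circ V_t$, and its Fourier
expansion is obtained from that of $F$ by exchanging $q$ and $p$.

Let $\iota:SL_2(\bz)\to\Gamma_t$ be the embedding in the first and third rows and
columns. It acts by
\begin{equation}\label{iota}
\iota(\gamma):(\tau,z,\omega)\longmapsto
\Bigl(\gamma\tau,\ \frac z{c\tau+d},\ \omega-\frac{cz^2}{c\tau+d}\Bigr).
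\end{equation}
Put $\iota'(\gamma)=V_t\,\iota(\gamma)V_t^{-1}$. Let $T_1,T_2,T_3\in\Gamma_t$ be
the translations $\tau\mapsto\tau+1$, $z\mapsto z+1$ and
$\omega\mapsto\omega+1/t$. It is known that $\Gamma_t$ is generated by these
translations and $\iota(S)\iota'(S)$, where
$S=\left(\begin{smallmatrix}0&1\\ -1&0\end{smallmatrix}\right)$ (see
\cite[\S2]{IPY}, and compare \cite[Lemma 2.2]{G1}).

\begin{lemma}\label{gen}
The group $\Gamma_t/\Gamma_t'$ is generated by the classes of $T_1,T_2,T_3$, and
their orders divide $12,2,12$ respectively.
\end{lemma}

\begin{proof}
The abelianization of $SL_2(\bz)$ is cyclic of order $12$ and is generated by
$T=\left(\begin{smallmatrix}1&1\\ 0&1\end{smallmatrix}\right)$. We have
$T_1=\iota(T)$ and $T_3=\iota'(T)$. So modulo $\Gamma_t'$ the elements
$T_1^{12}$, $T_3^{12}$ are trivial, and $\iota(S)$, $\iota'(S)$ are powers of
$T_1$, $T_3$. Finally $\iota(-1)$ conjugates $T_2$ into $T_2^{-1}$.
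\end{proof}

In particular $\Gamma_t'$ has finite index, and Freitag's criterion gives
\begin{equation}\label{pg}
p_g(\widetilde\cA_t^{com})=\sum_\chi\dim\fN_3(\Gamma_t,\chi),
\end{equation}
the sum being over all characters of $\Gamma_t$. A form
$F\in\fN_3(\Gamma_t,\chi)$ has a Fourier expansion
$F=\sum A(n,l,s)\,q^nr^lp^s$ over the triples of rational numbers with
\begin{equation}\label{supp}
n,s>0,\qquad l^2<4tns,\qquad
\bigl(e(n),e(l),e(s)\bigr)=\bigl(\chi(T_1),\chi(T_2),\chi(T_3)\bigr).
\end{equation}
By Lemma~\ref{gen}, any one triple with $A(n,l,s)\ne0$ determines $\chi$.

\begin{lemma}\label{cong}
If $A(n,l,s)\ne0$, then $12n$, $2l$, $12s$ are integers and
$tn\equiv ts\equiv l\pmod 1$. In particular $n,s\in\frac12\bz$ for $t=5$ and
$t=7$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{gen}. The substitution
$(\tau,z,\omega)\mapsto(\tau,z+\tau,\omega+2z+\tau)$ comes from $\Gamma_t$ and
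multiplies $F$ by a non-zero constant. It sends $q^nr^lp^s$ to
$q^{n+l+ts}r^{l+2ts}p^s$, so $l+ts\in\bz$ by \eqref{supp}. The same argument for
$F\circ V_t$ gives $l+tn\in\bz$. Since $l\equiv-l \pmod 1$, the congruences
follow. For the last claim note that $2tn$ and $2ts$ are integers and that
$\gcd(2t,12)=2$.
\end{proof}

\section{The geometric genus for small polarizations}

For $Q=2,3$ let $\chi_Q$ denote the character of $\Gamma_6$ with values
$e(1/Q),1,e(1/Q)$ on $T_1,T_2,T_3$. These characters exist, because they belong
to the lifted forms which appear at the end of this section.

\begin{theorem}\label{small}
\mbox{}
\begin{enumerate}
\item $p_g(\widetilde\cA_t^{com})=0$ for $t=1,2,4,5$.
\item $p_g(\widetilde\cA_t^{com})=1$ for $t=3,7$.
\item The coverings $\ker(\chi_2)\backslash\bh_2$ and
$\ker(\chi_3)\backslash\bh_2$ of $\cA_6$ have geometric genus $1$ and $2$
respectively.
\end{enumerate}
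\end{theorem}

Parts (1) and (2), together with Theorem~\ref{exist} and \eqref{pg}, prove
Theorem~\ref{main}. All three parts rest on the next statement.

\begin{proposition}\label{key}
Let $t\le7$ and $0\ne F=\sum A(n,l,s)q^nr^lp^s\in\fN_3(\Gamma_t,\chi)$. Then one
of the following holds:
\begin{enumerate}
\item[(a)] $t=3$ and $A(\frac12,\frac32,\frac12)\ne0$;
\item[(b)] $t=6$ and $A(n,6n-1,n)\ne0$ for some $n$ with $0<n<1$;
\item[(c)] $t=7$ and $A(\frac12,\frac52,\frac12)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be the smallest number which occurs in $F$ as an exponent of $q$ or of
$p$. The assertion does not change if we replace $F$ by $F\circ V_t$, so we may
assume that $s$ is an exponent of $p$. Write
\[
F=\phi(\tau,z)\,p^s+\text{higher powers of }p,\qquad
\phi=q^n\bigl(P(r)+O(q)\bigr),\quad P\ne0,
\]
and put $m=ts$. By \eqref{iota}, the function $\phi$ satisfies \eqref{mod} with
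$k=3$ and $v=\chi\circ\iota$. Taking $\gamma=-1$ gives $P(r^{-1})=\pm P(r)$. Let
$L$ be the largest exponent in $P$. Then $r^LP(r)$ is a polynomial of degree
$2L$, and $A(n,L,s)\ne0$. The choice of $s$ and \eqref{supp} give
\begin{equation}\label{ineq}
0<s\le n,\qquad L^2<4nm\le4tn^2,\qquad\text{and hence}\quad L<\tfrac{11}2\,n .
\end{equation}

\smallskip
\noindent\textbf{Step 1: the Taylor expansion of $P$.}
Put $x=2\pi iz$ and $\nu=12n-3\in\bz$. The Eisenstein series $E_2=1-24q-\dots$
satisfies $E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)+\frac{12c}{2\pi i}(c\tau+d)$. We
use it in the standard way (compare \cite{G2}) to remove the exponential factor
from \eqref{mod}. Set
\[
\Phi(\tau,x)=\eta(\tau)^{-24n}\exp\Bigl(-\frac m{12}E_2(\tau)x^2\Bigr)\phi(\tau,z)
=\sum_{j\ge0}f_j(\tau)x^j .
\]
The characters $v$ and $v_\eta^{24n}$ of $SL_2(\bz)$ coincide, since both take
the value $e(n)$ on $T$. Therefore
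\[
\Phi\Bigl(\gamma\tau,\frac x{c\tau+d}\Bigr)=(c\tau+d)^{-\nu}\,\Phi(\tau,x).
\]
No negative powers of $q$ occur in $\Phi$, so $f_j$ is a modular form of weight
$j-\nu$ for $SL_2(\bz)$ with trivial character. Such a form is zero if its weight
is less than $4$ and different from $0$. Letting $q\to0$ we obtain
\begin{equation}\label{taylor}
e^{-mx^2/12}\,P(e^x)=Cx^\nu+O(x^{\nu+4})
\end{equation}
with a constant $C$, which is $0$ if $\nu<0$. But $P$ vanishes at $r=1$ to order
at most $2L$, and $2L<11n<\nu+4$. Hence $C\ne0$ and $\nu\ge0$, that is,
$n\ge\frac14$. We can now write
\[
P(r)=(r^{1/2}-r^{-1/2})^\nu R(r),
\]
where $R$ is a linear combination of $r^{-\delta},r^{-\delta+1},\dots,r^\delta$
and
\[
L=6n-\tfrac32+\delta,\qquad \delta\in\{0,\tfrac12,1,\tfrac32,\dots\}.
\]
Since $r^{1/2}-r^{-1/2}=x\bigl(1+x^2/24+O(x^4)\bigr)$, formula \eqref{taylor}
becomes
\begin{equation}\label{R}
R(e^x)=C\Bigl(1+\frac{2m-\nu}{24}\,x^2+O(x^4)\Bigr).
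\end{equation}

\smallskip
\noindent\textbf{Step 2: the degree of $R$.}
The cases $\delta=0$, $\delta=\frac12$ and $\delta\ge1$ lead to (a), (b) and (c)
respectively.

\smallskip
\emph{Let $\delta=0$.} Then $R$ is constant, so \eqref{R} gives
$m=6n-\frac32=L$. By \eqref{ineq} we have $0<m<4n$, that is, $3<12n<9$. The
congruence $tn\equiv L$ of Lemma~\ref{cong} reads
\[
(t-6)\cdot12n\equiv6\pmod{12}.
\]
This is impossible for $12n=4,8$, and for $12n=5,7$ it would force $12\mid t$.
Hence $n=\frac12$, $t$ is odd, and $ts=L=\frac32$. Now $t\ge3$ because $s\le n$,
and $t\mid18$ because $12s\in\bz$. So $t=3$ and $s=\frac12$, which is (a).

\smallskip
\emph{Let $\delta=\frac12$.} As \eqref{R} has no linear term,
$R(e^x)=C\cosh(x/2)=C(1+x^2/8+\dots)$. Thus $2m-\nu=3$, that is, $ts=6n$, and
therefore $t\ge6$. By \eqref{ineq} we have $6n-1=L<\sqrt{24}\,n<5n$, so $n<1$.
For $t=7$ Lemma~\ref{cong} would give $n=s=\frac12$, contrary to $ts=6n$. So
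$t=6$ and $s=n$, which is (b).

\smallskip
\emph{Let $\delta\ge1$.} From $n\ge\frac14$ and \eqref{ineq} we get
\[
4n\le6n-\tfrac12\le L<2\sqrt t\,n<\tfrac{11}2\,n .
\]
This shows that $t\ge5$ and $n<1$. It also shows that $0<6n-L\le\frac12$, so
$t\ne6$ by Lemma~\ref{cong}. For $t=5,7$ the same lemma gives $n=s=\frac12$, and
then $\frac52\le L<\sqrt t$. So $t=7$ and $L=\frac52$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
(1) By Proposition~\ref{key} every term in \eqref{pg} is zero.

(2) Put $L=\frac32$ for $t=3$ and $L=\frac52$ for $t=7$. Every non-zero
$F\in\fN_3(\Gamma_t,\chi)$ has $A(\frac12,L,\frac12)\ne0$. This determines
$\chi$, and it shows that the linear form $F\mapsto A(\frac12,L,\frac12)$ is
injective on $\fN_3(\Gamma_t,\chi)$. So the sum \eqref{pg} is at most $1$. It is
positive by Theorem~\ref{exist}.

(3) In case (b) the number $n\in(0,1)$ is determined by $e(n)=\chi(T_1)$. As in
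(2) it follows that $\dim\fN_3(\Gamma_6,\chi)\le1$ for every $\chi$, and that
this space is zero for trivial $\chi$. By Freitag's criterion it remains to
exhibit non-zero forms with the characters $\chi_2$, $\chi_3$ and $\chi_3^2$. The
character of a form can be read off from \eqref{supp}.

For $\chi_2$ we lift the Jacobi form attached to $6=2^2+1^2+1^2+0^2$ in
Lemma~\ref{theta}. For $\chi_3$ we lift
\[
\eta^5\vth(\tau,2z)=\sum f(n,l)q^nr^l\in J^c_{3,2}(v_\eta^8).
\]
For $Q=3$ the theorems quoted in section 1 provide a second cusp form $\Lift_2$
with a character. Its coefficient at $q^{2/3}r^lp^{2/3}$ is $f(\frac43,l)$ for
odd $l$ (see the proof of \cite[Theorem 2.2]{CG1}, and
\cite[Example 1.15]{GN}). Since $f(\frac43,3)=-1$, this form is non-zero and has
the character $\chi_3^2$.
\end{proof}

\end{document}
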